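\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage[a4paper,margin=3cm]{geometry}

\title[The lattice Dirac spectrum at nonzero chemical potential]{Thermodynamic Limit of the Lattice Dirac Spectrum at Nonzero Chemical Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
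\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
  Let $D$ be the staggered Dirac operator with chemical potential on a
  $d$-dimensional discrete torus, coupled to a random $U(N)$ or $SU(N)$ gauge
  field. This sparse nonnormal matrix has dependent entries and no diagonal
  disorder. We prove that in any pure phase of the quenched or phase-quenched
  theory, its eigenvalue distribution converges to the Brown measure of the
  infinite-volume operator. The logarithm of the modulus of the quark
  determinant per site converges for every nonzero real mass. With no
  assumption on the phase, we prove that phase-quenched lattice QCD, rooted or
  not, has an infinite-volume free energy, and that the pion source may be
  removed before or after the thermodynamic limit. The main tool is a
  deterministic bound on the resolvent near the diagonal, valid whenever no
  change of a single link increases the determinant by a large factor.
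\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

For a $k\times k$ complex matrix $A$ with eigenvalues
$\lambda_1,\ldots,\lambda_k$, and for $\eta\geq0$, set
$$
\rho_A:=\frac1k\sum_{i=1}^k\delta_{\lambda_i}
\quad\text{and}\quad
\cL_\eta(A):=\frac12\log\det(AA^*+\eta^2).
$$
Thus $\cL_0(A)=\log|\det A|\leq\cL_\eta(A)$, and $\rho_A$ is the Laplacian of
$z\mapsto(2\pi k)^{-1}\cL_0(A-z)$. We write $\|A\|$ for the operator norm,
$\|A\|_\infty$ for the largest modulus of an entry, and $\|A\|_1$ for the sum
of these moduli.

For $\eta>0$, the quantity $\cL_\eta(A-z)$ is a continuous spectral statistic
of a Hermitian matrix, and its large $k$ limit is usually easy to find.
Letting $\eta\to0$ afterwards produces a candidate for the limit of $\rho_A$,
the \emph{Brown measure} \cite{Brown}. This is Girko's Hermitization
\cite{Girko}. The two limits need not commute, since a single exponentially
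small singular value can change the answer. They are known to commute for
matrices with i.i.d.\ entries \cite{TV}, for polynomials in independent dense
random matrices \cite{Han1,CKMYZ,Han2}, and after addition of a suitable dense
noise \cite{Sniady,GWZ}. For finite range operators on a lattice with periodic
boundary conditions, the Brown measure is also expected to be the right
answer, see \cite{PIBB}. In dimension one, Goldsheid and Khoruzhenko \cite{GK}
found the limit for tridiagonal matrices by means of transfer matrices.

The Dirac operator of lattice QCD at nonzero chemical potential is a basic
example in higher dimension. Its complex spectrum was first computed
numerically in 1986 by Barbour et al.\ \cite{Barbour}. Since the work of
Stephanov \cite{Stephanov}, its limiting density has been used to explain the
failure of the quenched approximation, and has been computed in effective
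theories, see e.g.\ \cite{AOSV,OSV}. In this setting $\eta$ is the \emph{pion
source}. It is inserted in simulations at nonzero isospin density and then
extrapolated to zero \cite{KS,BES}. For self-adjoint lattice Dirac operators
in an ergodic gauge field, Bach and Kurig \cite{BK} proved that the density of
states exists. At nonzero chemical potential and in dimension $d\geq2$, we
know of no proof that the eigenvalue distribution or the determinant has a
thermodynamic limit, even for independent Haar distributed links. We give one
here for staggered fermions.

\subsection{Lattice Dirac operators and main results}

Fix $d\geq1$ and $\mu\in\R^d$. Let $G$ be $U(N)$ with $N\geq1$ or $SU(N)$ with
$N\geq2$. For even $n\geq4$, let $T_n:=(\Z/n\Z)^d$ and $V:=n^d$. A \emph{link}
is a pair $(x,\nu)$ with $x$ a site and $1\leq\nu\leq d$. A \emph{gauge field}
$U$ assigns an element $U_{x,\nu}\in G$ to each link, and $dU$ denotes the
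product Haar measure. The \emph{staggered Dirac operator} $D=D(U)$ is the
matrix whose nonzero $N\times N$ blocks are
\begin{equation}\label{eq:D}
  D_{x,x+e_\nu}=\tfrac12\epsilon_\nu(x)e^{\mu_\nu}U_{x,\nu}
  \quad\text{and}\quad
  D_{x+e_\nu,x}=-\tfrac12\epsilon_\nu(x)e^{-\mu_\nu}U_{x,\nu}^{-1},
\end{equation}
where $\epsilon_\nu(x):=(-1)^{x_1+\cdots+x_{\nu-1}}$. We also allow
antiperiodic boundary conditions in any direction $\nu$, which reverse the
sign $\epsilon_\nu(x)$ when $x_\nu=-1$. QCD corresponds to $d=4$, $G=SU(3)$
and $\mu=(0,0,0,\mu_4)$.

Let $\cS$ be the compact convex set of laws of gauge fields on $\Z^d$ that are
invariant under the shifts $\theta_x$. A gauge field on $T_n$, extended
periodically, has the \emph{empirical field}
$$
R_n(U):=\frac1V\sum_{x\in T_n}\delta_{\theta_xU}\in\cS.
$$
On $\Z^d$, formula \eqref{eq:D} defines a bounded operator. A shift multiplies
each $\epsilon_\nu$ by a constant sign, so $D(\theta_xU)$ is conjugate to the
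translate of $D(U)$ by a diagonal matrix of signs. For $P\in\cS$, the
functional $N^{-1}\E_P\tr(\,\cdot\,)_{0,0}$ is therefore a tracial state on the
$*$-algebra generated by $D$. Set
$$
L_{P,\eta}(z):=\frac12\,\E_P\tr\big[\log\big((D-z)(D-z)^*+\eta^2\big)\big]_{0,0}
\quad\text{and}\quad
L_P(z):=L_{P,0}(z):=\lim_{\eta\downarrow0}L_{P,\eta}(z).
$$
The Brown measure $\rho_P$ is the compactly supported probability measure such
that $L_P(z)=N\int\log|z-w|\,\rho_P(dw)$ for all $z\in\C$.

Let a random gauge field be given on each $T_n$. We use two assumptions.
\begin{itemize}
\item[(B)] \emph{Bounded density.} There is a constant $C$ such that for every
  $n$ and every set $S$ of links, the conditional law of $U_S$ given the other
  links has a density at most $C^{|S|}$ with respect to $dU_S$.
\item[(P)] \emph{Pure phase.} $R_n(U)$ converges in probability to an ergodic
  $P\in\cS$.
\end{itemize}
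No independence and no rate of mixing is required. Our first result concerns
the determinant, at an arbitrary point off the imaginary axis.

\begin{thm}[Quark determinant]\label{th:det}
  Under \textup{(B)} and \textup{(P)}, the function $L_P$ is finite and
  continuous on $\C\setminus i\R$, and for every $z\in\C\setminus i\R$, in
  probability,
  $$
  \frac1V\log|\det(D-z)|\underset{n\to\infty}{\longrightarrow}L_P(z).
  $$
\end{thm}

Our second result is the existence and identification of the spectral density.

\begin{thm}[Eigenvalue distribution]\label{th:esd}
  Under \textup{(B)} and \textup{(P)}, the measure $\rho_D$ converges weakly
  in probability to $\rho_P$, and $\rho_P$ has no atom outside $i\R$.
\end{thm}

The third result treats the measures of lattice gauge theory. Let
$H(U):=\sum_{x\in T_n}\phi(\theta_xU)$, where $\phi$ is continuous and depends
on finitely many links, for instance the Wilson plaquette action at any
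coupling. Let $\cF$ be a finite set of flavours $a$, each with a mass $m_a>0$,
a chemical potential $\mu^a\in\R^d$ and an exponent $\kappa_a>0$. We write
$D^a$ and $L^a_{P,\eta}$ for the objects built with $\mu^a$. For $\eta\geq0$,
define
\begin{equation}\label{eq:Z}
  Z_{n,\eta}:=\int\exp\Big(-H(U)+\sum_{a\in\cF}\kappa_a\cL_\eta(D^a+m_a)\Big)dU.
\end{equation}
Let $\PP_n$ be the probability measure with density proportional to the
integrand at $\eta=0$. This is the \emph{quenched} theory when $\cF$ is empty
and the \emph{phase-quenched} theory otherwise. In $d=4$, a single factor with
$\kappa_a=1/2$ describes two rooted flavours at nonzero isospin chemical
potential. Let $\cI(P)$ be the specific relative entropy of $P$ with respect
to the product Haar measure, and set
$$
\cJ_\eta(P):=\sum_{a\in\cF}\kappa_aL^a_{P,\eta}(-m_a)-\E_P\phi-\cI(P).
$$

\begin{thm}[Free energy]\label{th:free}
  For every choice of the parameters, the measures $\PP_n$ satisfy
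  \textup{(B)}, and
  $$
  \lim_{n\to\infty}\frac1V\log Z_{n,0}
  =\lim_{\eta\downarrow0}\lim_{n\to\infty}\frac1V\log Z_{n,\eta}
  =\max_{P\in\cS}\cJ_0(P)\in\R.
  $$
  If the maximizer is unique, then the measures $\PP_n$ satisfy \textup{(P)},
  with the maximizer as limit.
\end{thm}

These results rest on two deterministic estimates. Rows and columns are
indexed by pairs $i=(x,c)$ with $x$ a site and $1\leq c\leq N$. We write
$i\sim j$ if the sites of $i$ and $j$ are equal or adjacent. A matrix $B$ is
\emph{local} if $B_{ij}=0$ unless $i\sim j$. For $K>0$, set
\begin{equation}\label{eq:F}
  F_K(U,z):=\max_{U'}\big[\cL_0(D(U')-z)-K\dist(U,U')\big],
\end{equation}
where $\dist(U,U')$ is the number of links on which $U$ and $U'$ differ. The
first estimate says that changing links is as effective as adding an arbitrary
small local matrix.

\begin{thm}[Links dominate local perturbations]\label{th:links}
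  For every $K>0$ and every compact $\mathcal{Z}\subset\C\setminus i\R$, there
  exist $t_0,C>0$ such that for all $n$, all $U$, all $z\in\mathcal{Z}$ and
  all local $B$ with $\|B\|_\infty\leq t_0$,
  $$
  \cL_0(D(U)-z+B)\leq F_K(U,z)+C\|B\|_1.
  $$
\end{thm}

The second says that small local matrices suffice to remove the effect of the
small singular values.

\begin{thm}[Local regularization]\label{th:reg}
  Let $U^n$ be deterministic gauge fields such that $R_n(U^n)$ converges to an
  ergodic $P$, as $n\to\infty$ along some sequence. Then for all $z\in\C$ and
  $t>0$, along this sequence,
  $$
  \liminf_{n\to\infty}\frac1V
  \max_{B\text{ local},\,\|B\|_\infty\leq t}\cL_0(D(U^n)-z+B)\geq L_P(z).
  $$
\end{thm}

The five theorems are proved, in this order, in sections
\ref{se:det} to \ref{se:reg}. Sections \ref{se:links} and \ref{se:reg} depend
only on the appendices.

\subsection{Discussion and open questions}

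Assumption (P) holds for independent Haar links. More generally, in the
quenched theory the maximizers of $\cJ_0$ are the stationary Gibbs measures.
Thus (P) holds whenever there is only one, in particular at strong coupling by
Dobrushin's criterion \cite{GeorgiiBook}. We do not prove (P) at arbitrary
coupling. The formula for the free energy does not need it.

The global geometry matters. In a box with free boundary, conjugation by
$e^{\mu\cdot x}$ makes $D$ anti-Hermitian, so its eigenvalues are imaginary,
although its local statistics are the same as on the torus. The measure
$\rho_P$ is not carried by $i\R$ when $\mu=(0,\ldots,0,\mu_d)$ with $\mu_d$
large. Indeed $\int z^2\rho_P(dz)=-d/2$, while the spectrum lies in
$\{|z|\geq e^{\mu_d}/2-d\}$.

Bounded densities are a classical source of small ball estimates, see Wegner
\cite{Wegner} for a random potential and \cite{BCC} for a nonnormal matrix with
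dependent entries. The difficulty here is that a link enters \eqref{eq:D}
together with its inverse. Varying it probes only a difference of two entries
of the resolvent, a current, which may vanish while the resolvent is huge. The
same obstacle arises for self-adjoint random flux models, see Erd\H{o}s and
Hasler \cite{EH}. We overcome it by using the dependence of the determinant on
the link beyond first order.

The proofs remain valid if all signs $\epsilon_\nu(x)$ are replaced by $1$.
For $G=U(1)$, the operator is then $i$ times the Hatano--Nelson operator with
a random magnetic field and no potential. They do not cover Wilson fermions,
since section \ref{se:links} uses that $D_{x,y}D_{y,x}$ is a scalar. We also
leave open the massless determinant, the absolute continuity of $\rho_P$, and
theories in which the phase of the determinant is kept in the weight.

\section{Proof of theorem \ref{th:det}}\label{se:det}

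Fix $z\notin i\R$ and set $f(U):=\det(D(U)-z)$. By lemma \ref{le:local} and
(P), for every $\eta>0$,
\begin{equation}\label{eq:upper}
  \frac1V\log|f(U)|\leq\frac1V\cL_\eta(D-z)\longrightarrow L_{P,\eta}(z)
  \quad\text{in probability}.
\end{equation}
Letting $\eta\downarrow0$ gives the upper bound.

For the lower bound we start with two deterministic facts. The polynomial
$w\mapsto\det(D-z+w)$ is monic of degree $NV$, so its modulus is at least
$t_0^{NV}$ somewhere on the circle $|w|=t_0$. By theorem \ref{th:links},
\begin{equation}\label{eq:crude}
  F_K(U,z)\geq NV(\log t_0-Ct_0)\quad\text{for all }U.
\end{equation}
In particular, the real analytic function $f$ vanishes only on a Haar null
set.

Next, a local matrix satisfies $\|B\|_1\leq(2d+1)N^2V\|B\|_\infty$. Combining
theorems \ref{th:links} and \ref{th:reg} and letting $t\to0$, we get
$\liminf V^{-1}F_K(U^n,z)\geq L_P(z)$ along any sequence with
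$R_n(U^n)\to P$. Hence, for every ergodic $P$, every $K>0$ and every real
$c<L_P(z)$, there is an open neighborhood $\cO$ of $P$ such that for $n$ large
enough,
\begin{equation}\label{eq:nbhd}
  R_n(U)\in\cO\quad\Longrightarrow\quad F_K(U,z)\geq cV.
\end{equation}

We now compare $F_K$ with $\log|f|$. For a set $S$ of links, let $M_S(U)$ be
the maximum of $|f|$ over the fields that agree with $U$ outside $S$. Then
$$
F_K(U,z)=\max_S\big[\log M_S(U)-K|S|\big].
$$
As a function of any one link, $f$ belongs to the space $\cE$ of lemma
\ref{le:remez}. That lemma and (B) give $\tau,C_1>0$, independent of $n$, $S$
and $z$, such that $\E(M_S/|f|)^\tau\leq C_1^{|S|}$. Therefore
$$
\E\,e^{\tau(F_K-\log|f|)}\leq\sum_S\big(C_1e^{-\tau K}\big)^{|S|}
\leq\exp\big(dVC_1e^{-\tau K}\big).
$$
Set $\varepsilon_K:=2dC_1e^{-\tau K}/\tau$. By the Markov inequality, with
probability tending to one,
\begin{equation}\label{eq:stable}
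  \log|f(U)|\geq F_K(U,z)-\varepsilon_KV.
\end{equation}
From \eqref{eq:upper}, \eqref{eq:crude} and \eqref{eq:stable} we get
$L_P(z)>-\infty$. Since $\varepsilon_K\to0$ as $K\to\infty$, the lower bound
follows from \eqref{eq:nbhd}, \eqref{eq:stable} and (P).

Finally, let $z,z'$ lie in a compact subset of $\C\setminus i\R$, with
$|z-z'|\leq t_0$. We apply theorem \ref{th:links} with $B=z-z'$, use
\eqref{eq:stable}, and let $n\to\infty$. By symmetry in $z$ and $z'$, this
gives
$$
|L_P(z)-L_P(z')|\leq\varepsilon_K+CN|z-z'|.
$$
As $K$ is arbitrary, $L_P$ is continuous on $\C\setminus i\R$.\qed

\section{Proof of theorem \ref{th:esd}}\label{se:esd}

The norm of $D$ is bounded by a constant, and $i\R$ has zero Lebesgue measure.
The convergence thus follows from theorem \ref{th:det} and lemma
\ref{le:girko}. An atom of $\rho_P$ at $z$ would force $L_P(z)=-\infty$, which
theorem \ref{th:det} excludes for $z\notin i\R$.\qed

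\section{Proof of theorem \ref{th:free}}\label{se:free}

Set $f_a(U):=\det(D^a(U)+m_a)$ and $W:=\prod_a|f_a|^{\kappa_a}$, and define
$M_S^a$ from $f_a$ as in section \ref{se:det}. By lemma \ref{le:remez} and the
Jensen inequality, $\int\log|f_a|\,dU_S\geq\log M_S^a-C|S|$. A second use of
the Jensen inequality gives
\begin{equation}\label{eq:avg}
  \int W\,dU_S\geq e^{-C'|S|}\prod_a(M_S^a)^{\kappa_a}
  \geq e^{-C'|S|}\max_{U_S}W.
\end{equation}
Changing the links of $S$ changes $H$ by at most $C''|S|$. Hence $\PP_n$
satisfies (B).

\subsection*{Upper bound}
Under $dU$, the empirical field satisfies a large deviation principle at speed
$V$, with the lower semicontinuous and affine rate function $\cI$, see
\cite{Georgii}. By lemma \ref{le:local} and Varadhan's lemma, for $\eta>0$,
$$
\limsup_{n\to\infty}\frac1V\log Z_{n,0}
\leq\lim_{n\to\infty}\frac1V\log Z_{n,\eta}=\max_\cS\cJ_\eta.
$$
The functions $\cJ_\eta$ are upper semicontinuous and affine, and they
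decrease to $\cJ_0$ as $\eta\downarrow0$. So $\cJ_0$ has the same properties,
and by compactness
\begin{equation}\label{eq:dini}
  \max_{\mathcal{C}}\cJ_\eta\downarrow\max_{\mathcal{C}}\cJ_0
  \quad\text{for every nonempty closed }\mathcal{C}\subset\cS.
\end{equation}

\subsection*{Lower bound}
By theorem \ref{th:det}, $\cJ_0$ is finite at the product Haar measure. Its
maximizers form a nonempty compact face of $\cS$, which contains an extreme
point of $\cS$. Thus there is an ergodic maximizer $P$, and all terms in
$\cJ_0(P)$ are finite.

Fix $\varepsilon\in(0,1)$ and $K>0$. By \eqref{eq:nbhd}, there is an open
neighborhood $\cO$ of $P$ with the following property. If $n$ is large and
$R_n(U)\in\cO$, then $H(U)\leq(\E_P\phi+\varepsilon)V$, and for each $a$ there
is a set $S_a$ such that
$$
\log M^a_{S_a}(U)-K|S_a|\geq(L_P^a(-m_a)-\varepsilon)V.
$$
Since $\log|f_a|\leq CV$, the union $S$ of the sets $S_a$ has at most
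$\delta V$ elements, where $\delta=O(1/K)$ uniformly in $\varepsilon$.
Moreover $M_S^a\geq M_{S_a}^a$.

For each fixed $S$ we have $Z_{n,0}=\int(\int e^{-H}W\,dU_S)\,dU$. We sum this
identity over all $S$ with $|S|\leq\delta V$. For each $U$ with
$R_n(U)\in\cO$, we keep the set just constructed and use \eqref{eq:avg}. This
gives
$$
\#\{S:|S|\leq\delta V\}\cdot Z_{n,0}\geq
\exp\Big(V\Big[\sum_a\kappa_aL_P^a(-m_a)-\E_P\phi-O(\varepsilon+\delta)\Big]\Big)
\int_{\{R_n\in\cO\}}dU.
$$
The last integral is at least $e^{-V(\cI(P)+o(1))}$. The logarithm of the
number of sets is $O(\delta\log(1/\delta))V$. Letting $n\to\infty$, then
$K\to\infty$ and $\varepsilon\to0$, we obtain
$\liminf V^{-1}\log Z_{n,0}\geq\cJ_0(P)$.

\subsection*{Pure phase}
Suppose that $P$ is the only maximizer, and let $\mathcal{C}$ be a nonempty
closed set not containing it. The upper bound in Varadhan's lemma and
\eqref{eq:dini} give
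$$
\limsup_{n\to\infty}\frac1V\log\PP_n(R_n\in\mathcal{C})
\leq\max_{\mathcal{C}}\cJ_0-\cJ_0(P)<0.
$$
Since $P$ is ergodic, (P) holds.\qed

\section{Proof of theorem \ref{th:links}}\label{se:links}

\begin{lem}[Resolvent bound]\label{le:resolvent}
  For every $K>0$ and every compact $\mathcal{Z}\subset\C\setminus i\R$, there
  exist $t_0,C_0>0$ with the following property. Let $n$ and $U$ be arbitrary,
  let $z\in\mathcal{Z}$, and let $B$ be local with $\|B\|_\infty\leq t_0$.
  Suppose that $D(U)-z+B$ has an inverse $\Gamma$, and that
  \begin{equation}\label{eq:onelink}
    |\det(D(U')-z+B)|\leq e^K|\det(D(U)-z+B)|
    \quad\text{whenever }\dist(U,U')\leq1.
  \end{equation}
  Then $|\Gamma_{ij}|\leq C_0$ for all $i\sim j$.
\end{lem}

We first deduce the theorem, by a penalization in the spirit of Ekeland's
variational principle. Set $C:=C_0+1$ and maximize
$$
\cL_0(D(U')-z+B')-K\dist(U,U')-C\|B'\|_1
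$$
over all $U'$ and all local $B'$ with $\|B'\|_\infty\leq t_0$. This function
is upper semicontinuous on a compact set and is not identically $-\infty$. At
a maximizer $(U',B')$, the hypotheses of lemma \ref{le:resolvent} hold, with
$(U',B')$ in place of $(U,B)$. Replace $B'$ by $(1-s)B'$. The right derivative
at $s=0$ is
$$
-\re\tr(\Gamma B')+C\|B'\|_1\geq\|B'\|_1,
$$
so maximality forces $B'=0$. The maximum is therefore $F_K(U,z)$. Comparison
with the value at $(U,B)$ proves theorem \ref{th:links}.

\begin{proof}[Proof of lemma \ref{le:resolvent}]
  \textbf{Rescaling.} If the lemma fails, there is a sequence of data
  satisfying its hypotheses along which $\|B\|_\infty\to0$ and
  $$
  M:=\max_{i\sim j}|\Gamma_{ij}|\to\infty.
  $$
  We lift the blocks $D_{x,y}$ and $\Gamma_{x,y}$ with $|x-y|_1\leq1$ to
  $\Z^d$, and translate so that the maximum is attained in a row at the site
  $0$. Along a subsequence, $z$ converges to a point of $\mathcal{Z}$, still
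  denoted $z$, each $D_{x,y}$ converges to a matrix still denoted $D_{x,y}$,
  and each $\Gamma_{x,y}/M$ converges to a matrix $\gamma_{x,y}$. The family
  $\gamma$ is bounded and not identically zero. For adjacent $x,y$, the matrix
  $D_{x,y}$ is a multiple of a unitary matrix and $D_{x,y}D_{y,x}=-1/4$. Set
  $$
  g_x:=\gamma_{x,x},\quad k_{xy}:=D_{x,y}\gamma_{y,x},\quad
  k'_{xy}:=\gamma_{x,y}D_{y,x},\quad h_{xy}:=D_{x,y}\gamma_{y,y}D_{y,x}.
  $$
  Then
  \begin{equation}\label{eq:transport}
    D_{y,x}^{-1}\,k_{yx}\,D_{y,x}=k'_{xy}
    \quad\text{and}\quad
    D_{y,x}^{-1}\,g_y\,D_{y,x}=-4h_{xy}.
  \end{equation}
  Dividing the $(x,x)$ block of $(D-z+B)\Gamma=1$ by $M$ and passing to the
  limit, we get
  \begin{equation}\label{eq:motion}
    \sum_{y:|x-y|_1=1}k_{xy}=z\,g_x.
  \end{equation}

  \textbf{Variation of one link.} Fix adjacent $x,y$. For $Y\in G$, the
  substitution $D_{x,y}\to YD_{x,y}$, $D_{y,x}\to D_{y,x}Y^{-1}$ is a change
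  of one link. Before the limit, it multiplies $\det(D-z+B)$ by
  $$
  r(Y)=\det\left(1+
  \begin{pmatrix}Y-1&0\\0&Y^{-1}-1\end{pmatrix}
  \begin{pmatrix}
    D_{x,y}\Gamma_{y,x}&D_{x,y}\Gamma_{y,y}D_{y,x}\\
    \Gamma_{x,x}&\Gamma_{x,y}D_{y,x}
  \end{pmatrix}\right).
  $$
  Indeed, if $E$ is the change of the matrix, the ratio is $\det(1+E\Gamma)$.
  Only the block rows $x$ and $y$ of $E\Gamma$ are nonzero, and we have
  conjugated the resulting $2N\times2N$ matrix by $\mathrm{diag}(1,D_{y,x})$.

  The functions $r$ lie in the finite dimensional space $\cE$ of lemma
  \ref{le:remez}, and $|r|\leq e^K$ by \eqref{eq:onelink}. They are therefore
  uniformly Lipschitz. Since $r(1)=1$, we get $r(e^{X/M})\to1$ for every $X$
  in the Lie algebra of $G$. Dropping the subscripts, this reads
  \begin{equation}\label{eq:nil}
    \det\left(1+\begin{pmatrix}Xk&Xh\\-Xg&-Xk'\end{pmatrix}\right)=1.
  \end{equation}
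  This polynomial identity extends to the complexified Lie algebra, which
  contains all traceless matrices.

  Take $X=s\,\xi\zeta$, where $s\in\C$, $\xi$ is a column vector, and $\zeta$
  is a row vector with $\zeta\xi=0$. By Sylvester's determinant identity,
  \eqref{eq:nil} says that
  $$
  \begin{pmatrix}\zeta k\xi&\zeta h\xi\\-\zeta g\xi&-\zeta k'\xi\end{pmatrix}
  $$
  has zero trace and zero determinant. Let a superscript $\circ$ denote the
  traceless part. The condition on the trace shows that $k-k'$ is scalar, that
  is $k^\circ=k'^\circ$. The condition on the determinant then shows, by lemma
  \ref{le:quadric}, that the triple $(g^\circ,k^\circ,h^\circ)$ is balanced in
  the sense of \eqref{eq:balanced}.

  \textbf{A current with divergence of constant sign.} With the notation of
  \eqref{eq:balanced}, set
  $$
  \jmath_{xy}:=\re\langle\sgn g_x^\circ,k_{xy}^\circ\rangle.
  $$
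  The conjugation in \eqref{eq:transport} preserves traces and
  Hilbert--Schmidt products. Since $k'^\circ=k^\circ$ and the triples are
  balanced, we get
  $$
  \jmath_{yx}=-\re\langle\sgn h_{xy}^\circ,k_{xy}^\circ\rangle=-\jmath_{xy}
  \quad\text{and}\quad
  |\jmath_{xy}|\leq\tfrac12\big(|g_x^\circ||g_y^\circ|\big)^{1/2}
  \leq\tfrac14\big(|g_x^\circ|+|g_y^\circ|\big).
  $$
  By \eqref{eq:motion}, $\sum_y\jmath_{xy}=(\re z)|g_x^\circ|$. We sum this
  over the ball $|x|_1\leq\ell$, and the interior terms cancel. With
  $\Sigma_\ell:=\sum_{|x|_1\leq\ell}|g_x^\circ|$, we obtain
  $$
  |\re z|\,\Sigma_{\ell-1}\leq|\re z|\,\Sigma_\ell
  \leq\tfrac d2\,(\Sigma_{\ell+1}-\Sigma_{\ell-1}).
  $$
  As $\re z\neq0$, the sequence $\Sigma_\ell$ either vanishes identically or
  grows exponentially. But $\Sigma_\ell=O(\ell^d)$, because $\gamma$ is
  bounded. Hence $g_x^\circ=0$ for all $x$. Then $h^\circ=0$ by
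  \eqref{eq:transport}, and $k^\circ=k'^\circ=0$ by \eqref{eq:balanced}.

  \textbf{The scalar parts.} All the matrices $g,h,k,k'$ are now scalar. The
  matrix added to the identity in \eqref{eq:nil} is nilpotent, since $X$ may
  be multiplied by any complex number. It is the tensor product of $X$ with a
  $2\times2$ matrix. We choose $X\neq0$ in the Lie algebra of $G$, so that $X$
  is not nilpotent. The $2\times2$ matrix is then nilpotent, which means that
  $k=k'$ and $k^2=gh$. By lemma \ref{le:quadric}, the triple $(g,k,h)$ is
  balanced. The previous step, with the superscripts $\circ$ removed, gives
  $g_x=0$ and $k_{xy}=0$ everywhere. Thus $\gamma=0$, a contradiction.
\end{proof}

\section{Proof of theorem \ref{th:reg}}\label{se:reg}

A \emph{damping} is a family $s=(s_{ij})_{i\sim j}$ of nonnegative numbers of
the form $s_{ij}=\alpha_i+\beta_j$, with $\alpha_i,\beta_j\in\R$. For a local
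matrix $A$, let $A^s$ be the local matrix with entries $A_{ij}e^{-s_{ij}}$. On
the torus, set $\sigma(s):=\sum_i\alpha_i+\sum_j\beta_j$. Then
\begin{equation}\label{eq:sigma}
  \sigma(s)=\sum_{i\sim j}w_{ij}s_{ij}
  \quad\text{for every local doubly stochastic matrix }w.
\end{equation}
For $0<t<1$, define
$$
\Psi_t(A):=\inf_s\big[\cL_{t^2}(A^s)+\sigma(s)\big],
$$
where $s$ ranges over dampings. This is a regularized form of the capacity
used in matrix scaling \cite{LSW}.

\begin{lem}[Duality]\label{le:dual}
  For every $c\geq1$ there is a function $\delta(t)$, tending to $0$ as
  $t\to0$, with the following property. If $A$ is a local matrix on $T_n$ with
  $\|A\|\leq c$ and $\Psi_t(A)\geq-cV$, then
  $$
  \max_{B\text{ local},\,\|B\|_\infty\leq t}\cL_0(A+B)\geq\Psi_t(A)-\delta(t)V.
  $$
\end{lem}

\begin{lem}[Homogenization]\label{le:homog}
  In the setting of theorem \ref{th:reg}, for every $t\in(0,1)$,
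  $$
  \liminf_{n\to\infty}\frac1V\Psi_t(D(U^n)-z)\geq L_P(z).
  $$
\end{lem}

We may assume that $L_P(z)>-\infty$. The two lemmas then show that the left
side in theorem \ref{th:reg} is at least $L_P(z)-\delta(t)$, with a constant
$c$ that does not depend on $t$. This left side is nondecreasing in $t$, so
the theorem follows.

In the two proofs, $A[I,J]$ denotes the minor obtained by \emph{deleting} the
rows in $I$ and the columns in $J$, where $|I|=|J|$. The empty determinant is
$1$.

\begin{proof}[Proof of lemma \ref{le:dual}]
  \textbf{A linear program.} Let $\lambda$ be the minimum of
  $$
  \max_{I,J}\Big[\log|A[I,J]|+\sum_{i\in I}\alpha_i+\sum_{j\in J}\beta_j\Big]
  $$
  over all $(\alpha,\beta)$ such that $\alpha_i+\beta_j\geq\log t$ for
  $i\sim j$. The dual program has as variables a probability measure $Q$ on
  the pairs $(I,J)$ with $A[I,J]\neq0$, and a nonnegative local matrix
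  $\omega$, subject to
  \begin{equation}\label{eq:marg}
    \sum_j\omega_{ij}=Q(i\in I)
    \quad\text{and}\quad
    \sum_i\omega_{ij}=Q(j\in J).
  \end{equation}
  It is feasible: delete all rows and columns and take $\omega=1$. The primal
  program is feasible too. By strong duality, both optima are attained, and
  for an optimal $(Q,\omega)$,
  \begin{equation}\label{eq:LP}
    \lambda=\E_Q\log|A[I,J]|+\|\omega\|_1\log t.
  \end{equation}
  For an optimal $(\alpha,\beta)$, the family
  $s_{ij}:=\alpha_i+\beta_j-\log t$ is a damping, and
  $$
  \sigma(s)+\log|A^s[I,J]|+|I|\log t
  =\log|A[I,J]|+\sum_{i\in I}\alpha_i+\sum_{j\in J}\beta_j\leq\lambda.
  $$
  By \eqref{eq:maxminor}, it follows that
  \begin{equation}\label{eq:lambda}
    \lambda\geq\Psi_t(A)-tNV.
  \end{equation}
  All minors of $A$ have modulus at most $c^{NV}$. Hence \eqref{eq:LP} and
  \eqref{eq:lambda} give
  \begin{equation}\label{eq:sparse}
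    \|\omega\|_1\leq\frac{(N\log c+c+N)V}{\log(1/t)}.
  \end{equation}

  \textbf{Rounding.} Attach a variable $y_i$ to each row and a variable $y'_j$
  to each column. For a pair $(I,J)$, write
  $y^{I,J}:=\prod_{i\in I}y_i\prod_{j\notin J}y'_j$. By the Cauchy--Binet
  formula,
  $$
  p:=\sum_{I,J}|A[I,J]|^2y^{I,J}
  =\det\big(\mathrm{diag}(y)+A\,\mathrm{diag}(y')A^*\big).
  $$
  This polynomial is real stable, because the matrix has positive definite
  imaginary part when all variables lie in the upper half plane. Let $b(I,J)$
  be the number of bijections $\pi:I\to J$ with $i\sim\pi(i)$ for all $i$.
  Then
  $$
  q:=\sum_{I,J}t^{2|I|}b(I,J)\,y^{I,J}
  $$
  is the multiaffine part of $\prod_j(y'_j+t^2\sum_{i\sim j}y_i)$, so it is
  real stable by lemma \ref{le:stable}.

  Let $u$ be the mean under $Q$ of the exponent vector of $y^{I,J}$, and let
  $y^u$ be the corresponding monomial in both families of variables. A sum of
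  positive terms dominates every weighted geometric mean of them. For positive
  variables, this gives
  $$
  p\geq y^u\exp\big(2\,\E_Q\log|A[I,J]|\big).
  $$
  The matrix $\omega$ is doubly substochastic, so it is a convex combination
  of local partial permutation matrices. By \eqref{eq:marg}, the same argument
  gives $q\geq y^ut^{2\|\omega\|_1}$. By concavity and symmetry of the binary
  entropy $\Ent$, the sum of the entropies of the coordinates of $u$ is at
  most $2NV\Ent(\|\omega\|_1/NV)$. Lemma \ref{le:stable} and \eqref{eq:LP} now
  give
  $$
  \sum_{I,J}|A[I,J]|^2\,t^{2|I|}\,b(I,J)
  \geq\exp\big(2\lambda-2NV\Ent(\|\omega\|_1/NV)\big).
  $$
  Let the entries $B_{ij}$, $i\sim j$, be independent and uniform on the
  circle of radius $t$. Distinct monomials in these entries are orthogonal, so
  the left side is $\E|\det(A+B)|^2$, as in the Godsil--Gutman formula for the
  permanent. The lemma follows from \eqref{eq:lambda} and \eqref{eq:sparse}.
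\end{proof}

\begin{proof}[Proof of lemma \ref{le:homog}]
  Write $L:=L_P(z)$, assumed finite, and $A:=D-z$. Let $A_\ell$ be the
  restriction of the infinite-volume operator to the box
  $\Lambda_\ell:=\{0,\ldots,\ell-1\}^d$. For jointly stationary random local
  arrays $v,s$ on $\Z^d$, write
  $$
  (v\mid s):=\E\sum_{c=1}^N\ \sum_{j\sim(0,c)}v_{(0,c),j}\,s_{(0,c),j}.
  $$

  \textbf{A stationary doubly stochastic matrix.} Let $U$ have law $P$. Given
  $\ell$ and $\eta\in(0,1)$, choose a pair $(I,J)$ that maximizes
  $\eta^{|I|}|A_\ell[I,J]|$. This minor is nonzero, so there is a bijection
  $\pi$ from the remaining rows to the remaining columns with $i\sim\pi(i)$.
  Ties are broken by a fixed order, so that $I,J,\pi$ are measurable functions
  of $U$. By \eqref{eq:maxminor}, lemma \ref{le:local} and the inequality
  $L_{P,\eta^2}(z)\geq L$, we can let $\eta\to0$ and $\ell\to\infty$ along a
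  sequence such that
  $$
  \liminf\ell^{-d}\,\E\big[\log|A_\ell[I,J]|+|I|\log\eta\big]\geq L.
  $$
  Since $\log|A_\ell[I,J]|\leq C\ell^d$, we get, along this sequence,
  \begin{equation}\label{eq:good}
    \ell^{-d}\,\E|I|\to0
    \quad\text{and}\quad
    \liminf\ell^{-d}\,\E\log|A_\ell[I,J]|\geq L.
  \end{equation}
  Let $\Pi(U)$ be the $0$--$1$ matrix of $\pi$, extended by zero outside the
  box, and set
  $$
  w^\ell_{ij}(U):=\ell^{-d}\sum_{x\in\Z^d}\Pi(\theta_xU)_{i-x,\,j-x}.
  $$
  This array is stationary, nonnegative and local. Its row and column sums are
  at most $1$, and their means tend to $1$ by \eqref{eq:good}. Along a
  subsequence, its entries converge weak-$*$ in $L^\infty(P)$. The limit
  $w=w(U)$ is stationary, local, and almost surely doubly stochastic. Its mean
  $\bar w:=\E w$ is translation invariant, and so defines a local doubly
  stochastic matrix on every torus.

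  \textbf{A stationary damping.} Pass to a subsequence of $n$ along which
  $V^{-1}\Psi_t(A(U^n))$ tends to its lower limit $\psi$. Choose dampings
  $s^n$ that attain the infimum up to $1$. The choice $s=0$ shows that
  $\Psi_t\leq CV$, and we always have $\cL_{t^2}\geq2NV\log t$. Hence
  $\sigma(s^n)=O(V)$. By \eqref{eq:sigma}, applied with the constant weights
  $1/((2d+1)N)$, we get $\sum_{i\sim j}s^n_{ij}=O(V)$.

  The joint empirical fields of $(U^n,s^n)$ are therefore tight. Along a
  further subsequence, they converge to the law of a stationary pair $(U,s)$,
  where $U$ has law $P$. The entries of $s$ are integrable, by Fatou's lemma.
  An array has the form $\alpha_i+\beta_j$ exactly when its alternating sums
  vanish along all cycles of the bipartite graph $\{i\sim j\}$ between rows
  and columns. This condition is closed, so $s$ is almost surely a damping on
  $\Z^d$. By lemma \ref{le:local},
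  $$
  \frac1V\cL_{t^2}\big(A(U^n)^{s^n}\big)\longrightarrow
  L':=\lim_{\ell\to\infty}\ell^{-d}\,\E\,\cL_{t^2}(A_\ell^s).
  $$
  By \eqref{eq:sigma} with the matrix $\bar w$, and Fatou's lemma,
  \begin{equation}\label{eq:psi}
    \psi\geq L'+(\bar w\mid s).
  \end{equation}
  Keeping a single term in \eqref{eq:CB}, we have
  $$
  \cL_{t^2}(A_\ell^s)\geq2|I|\log t+\log|A_\ell[I,J]|-\sum_{i\notin I}s_{i,\pi(i)}.
  $$
  By stationarity, the mean of the last sum is $\ell^d(w^\ell\mid s)$. Also
  $(w^\ell\mid s)\to(w\mid s)$, because $\E[s_{ij}\mid U]\in L^1(P)$. With
  \eqref{eq:good}, this gives
  \begin{equation}\label{eq:Lprime}
    L'\geq L-(w\mid s).
  \end{equation}

  \textbf{Orthogonality.} In view of \eqref{eq:psi} and \eqref{eq:Lprime}, it
  remains to show that $v:=w-\bar w$ satisfies $(v\mid s)=0$. This is a form
  of the div--curl argument of homogenization theory \cite{JKO}. Write
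  $s_{ij}=\alpha_i+\beta_j$. The differences $\alpha_i-\alpha_{i'}$ and
  $\beta_j-\beta_{j'}$ are finite alternating sums of entries of $s$.
  Therefore
  $$
  \hat\alpha_i:=\alpha_i-\ell^{-d}\sum_{x\in\Lambda_\ell}\alpha_{i+x}
  \quad\text{and}\quad
  \hat\beta_j:=\beta_j-\ell^{-d}\sum_{x\in\Lambda_\ell}\beta_{j+x}
  $$
  are stationary and integrable. The array $v$ is bounded and has zero row and
  column sums. By stationarity, it pairs to zero with the array
  $$
  \hat\alpha_i+\hat\beta_j=s_{ij}-\ell^{-d}\sum_{x\in\Lambda_\ell}s_{i+x,\,j+x}.
  $$
  Hence $(v\mid s)=(v^\ell\mid s)$, where
  $v^\ell_{ij}:=\ell^{-d}\sum_{x\in\Lambda_\ell}v_{i-x,\,j-x}$. Now $v$ has
  mean zero and is a function of the ergodic field $U$ alone. By the ergodic
  theorem, the uniformly bounded variables $v^\ell_{ij}$ tend to $0$ in
  probability. Since $s$ is integrable, $(v\mid s)=0$.
\end{proof}

\begin{rem}[Role of the torus]
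  The matrix $\bar w$ may carry a net current. It is doubly stochastic on a
  torus, but its restriction to a box with free boundary is not. This is where
  the boundary condition enters.
\end{rem}

\appendix

\section{Regularized determinants and Hermitization}

\begin{lem}[Locality]\label{le:local}
  Fix $\eta>0$ and $z\in\C$, and let $A=D-z$. The map $P\mapsto L_{P,\eta}(z)$
  is affine and continuous on $\cS$, and
  $$
  \sup_U\Big|\frac1V\cL_\eta(A(U))-L_{R_n(U),\eta}(z)\Big|
  \underset{n\to\infty}{\longrightarrow}0,
  \qquad
  \ell^{-d}\,\E_P\cL_\eta(A_\ell)
  \underset{\ell\to\infty}{\longrightarrow}L_{P,\eta}(z),
  $$
  where $A_\ell$ is the restriction to a box of side $\ell$. The same
  statements hold for $A^s$, with the field $U$ replaced by a pair $(U,s)$,
  where $s\geq0$.
\end{lem}

\begin{proof}
  All these operators have norm at most a constant $c$. Approximate
  $\frac12\log(\,\cdot+\eta^2)$ uniformly on $[0,c^2]$ by a polynomial
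  $\varphi$. Away from the boundary, or from the hyperplanes carrying
  antiperiodic signs, $\tr\varphi(AA^*)_{x,x}$ is a fixed bounded continuous
  function of finitely many coordinates of the field shifted by $x$. The
  excluded sites form a vanishing fraction of the total. The statements thus
  hold for $\varphi$, and pass to the uniform limit.
\end{proof}

\begin{lem}[Hermitization]\label{le:girko}
  Let $A_n$ be random $k_n\times k_n$ matrices with uniformly bounded norms,
  and let $\rho$ be a compactly supported probability measure. If
  $k_n^{-1}\cL_0(A_n-z)\to\int\log|z-w|\,\rho(dw)$ in probability for almost
  every $z$, then $\rho_{A_n}\to\rho$ weakly in probability.
\end{lem}

\begin{proof}
  The function $\log|\cdot|$ is locally square integrable. On any disc, the
  potentials are thus bounded in $L^2(\PP\otimes dz)$, and so they converge in
  $L^1(\PP\otimes dz)$. Integrate against the Laplacian of a smooth compactly
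  supported test function.
\end{proof}

\section{Minors and stable polynomials}

Let $A$ be a $k\times k$ matrix and $\eta>0$. The Cauchy--Binet formula for the
$k\times2k$ matrix $(\eta1\;\;A)$ reads
\begin{equation}\label{eq:CB}
  e^{2\cL_\eta(A)}=\sum_{|I|=|J|}\eta^{2|I|}|A[I,J]|^2.
\end{equation}
Since $\sum_{I,J}\eta^{|I|+|J|}=(1+\eta)^{2k}$, it implies
\begin{equation}\label{eq:maxminor}
  \cL_{\eta^2}(A)\leq k\eta+\max_{|I|=|J|}\big[\log|A[I,J]|+|I|\log\eta\big].
\end{equation}

A real polynomial is \emph{real stable} if it does not vanish when all its
variables have positive imaginary part. Its \emph{multiaffine part} is the sum
of its terms of degree at most one in each variable. Set
$\Ent(u):=-u\log u-(1-u)\log(1-u)$.

\begin{lem}[Stable polynomials]\label{le:stable}
  \leavevmode
  \begin{itemize}
  \item[(i)] \textup{(\cite{COSW,BB})} The multiaffine part of a real stable
    polynomial is real stable or zero.
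  \item[(ii)] \textup{(Anari and Oveis Gharan \cite[Theorem 1.1]{AOG})} Let
    $p=\sum_Sp_Sy^S$ and $q=\sum_Sq_Sy^S$ be multiaffine real stable
    polynomials in $k$ variables, with nonnegative coefficients. Then for
    every $u\in[0,1]^k$,
    $$
    \sum_Sp_Sq_S\geq\exp\Big(-\sum_{i=1}^k\Ent(u_i)\Big)\,
    \inf_{y>0}\frac{p(y)}{y^u}\;\inf_{y>0}\frac{q(y)}{y^u}.
    $$
  \end{itemize}
\end{lem}

\section{Two lemmas on the gauge group}

Let $\cE$ be the space of functions on $G$ that are polynomials of degree at
most $2N$ in the matrix entries and their complex conjugates. The first lemma
is a standard estimate of Remez type.

\begin{lem}[Negative moments]\label{le:remez}
  There exist $\tau,C>0$, depending only on $G$, such that if $f:G^k\to\C$ is
  nonzero and belongs to $\cE$ in each variable separately, then
  $$
  \int_{G^k}|f|^{-\tau}\leq C^k\,(\max|f|)^{-\tau}.
  $$
\end{lem}

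\begin{proof}
  The estimate tensorizes. Indeed, let $u^*$ maximize $|f|$. The estimate in
  one variable gives
  $$
  \int|f(u_1,\ldots,u_k)|^{-\tau}du_k\leq C|f(u_1,\ldots,u_{k-1},u_k^*)|^{-\tau},
  $$
  and we iterate.

  For trigonometric polynomials of bounded degree on the circle, the estimate
  follows, with $\tau$ small, from factorization and H\"older's inequality. It
  therefore holds on tori. Choose a basis $X_1,\ldots,X_m$ of the Lie algebra
  with $e^{2\pi X_i}=1$, and set
  $\chi(\vartheta):=e^{\vartheta_1X_1}\cdots e^{\vartheta_mX_m}$. This map is
  a diffeomorphism near $0$. For $f\in\cE$, the function $f\circ\chi$ is a
  trigonometric polynomial of bounded degree. It vanishes identically only if
  $f$ does, since $f$ is analytic and $G$ is connected. As $\cE$ has finite
  dimension, $\max|f\circ\chi|\geq c\max|f|$. This bounds the integral over a
  fixed neighborhood of the identity. Finitely many translates of it cover
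  $G$, and $\cE$ is translation invariant.
\end{proof}

For $N\times N$ matrices, let $\langle g,k\rangle:=\tr(g^*k)$ and
$|g|:=\langle g,g\rangle^{1/2}$. Set $\sgn g:=g/|g|$ and $\sgn0:=0$. We call a
triple $(g,k,h)$ \emph{balanced} if
\begin{equation}\label{eq:balanced}
  |k|^2\leq|g||h|
  \quad\text{and}\quad
  \re\langle\sgn g,k\rangle=\re\langle\sgn h,k\rangle.
\end{equation}

\begin{lem}[Balanced triples]\label{le:quadric}
  The triple $(g,k,h)$ is balanced in each of the following cases:
  \begin{itemize}
  \item[(i)] $g,k,h$ are scalar matrices and $k^2=gh$;
  \item[(ii)] $g,k,h$ are traceless, and
    $(\zeta k\xi)^2=(\zeta g\xi)(\zeta h\xi)$ for all row vectors $\zeta$ and
    column vectors $\xi$ such that $\zeta\xi=0$.
  \end{itemize}
\end{lem}

\begin{proof}
  Any triple of the form $(a^2e,\,ab\,e,\,b^2e)$, with $a,b\in\C$ and $|e|=1$,
  is balanced, since both real parts equal $\re(\bar ab)$. This covers (i).

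  Consider (ii), which is trivial for $N=1$. A matrix whose bilinear form
  vanishes on $\{\zeta\xi=0\}$ preserves every line, and so is scalar. Hence a
  traceless matrix is determined by the restriction of its form to this
  quadric. If $g=0$ or $h=0$, then $k=0$ and we are done. Assume that $g$ and
  $h$ are nonzero.

  Let $N\geq3$. The quadratic form $\zeta\xi$ has rank $2N\geq5$, so the
  coordinate ring $\C[\zeta,\xi]/(\zeta\xi)$ is a unique factorization domain,
  by the Klein--Nagata theorem \cite[Exercise II.6.5]{Hartshorne}. It is
  graded by the pair of degrees in $\zeta$ and $\xi$, and the factors of a
  homogeneous element are homogeneous. A nonzero element of bidegree $(1,1)$
  is therefore squarefree. Two squarefree elements whose product is a square
  are associates. Thus $g,k,h$ are proportional, and the triple has the form
  above.

  Let $N=2$, and let $\Omega$ be the standard symplectic matrix. The map
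  $g\mapsto\Omega g$ is an isometry from traceless matrices onto symmetric
  matrices. The choice $\zeta=\xi^\top\Omega$ turns the hypothesis into an
  identity between binary quadratic forms. If the form of $g$ or of $h$ is
  squarefree, then the three are proportional, as before. Otherwise both are
  squares, and for some $a,b\in\C^2$,
  $$
  \Omega g=aa^\top,\qquad\Omega h=bb^\top,\qquad
  \Omega k=\tfrac12(ab^\top+ba^\top).
  $$
  Then $|k|\leq|a||b|=(|g||h|)^{1/2}$, and both real parts equal $\re(a^*b)$.
\end{proof}

\end{document}
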